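\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\CM}{\mathrm{CM}}

\begin{document}

\title{On Rankin's moment problem for arbitrary cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size of the Fourier coefficients of a holomorphic cusp form of integral weight on $\Gamma_1(N)$, without assuming that it is a Hecke eigenform.
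(1) We prove an asymptotic formula for the absolute moment of every real order $\beta>0$.
(2) We prove an asymptotic formula for the number of non-zero coefficients, sharpening a theorem of Serre.
(3) When the form is not lacunary, we find the limit law of the logarithms of the absolute values of the coefficients. In general it is not Gaussian.
All results are unconditional.
\end{abstract}

\section{Introduction}

Let $f=\sum_{n\ge1}a(n)n^{(k-1)/2}q^n$ be a non-zero cusp form of integral weight $k$ on $\Gamma_1(N)$. Rankin and Selberg showed that $|a(n)|^2$ has a positive mean value. Their method does not need $f$ to be an eigenform, but it is tied to the exponent $2$. In \cite{Ran}, Rankin took up the problem of estimating
$$S_f(x;\beta):=\sum_{n\le x}|a(n)|^\beta$$
for other real exponents. We use the convention $0^0=0$, so that $S_f(x;0)$ counts the non-zero coefficients.

For a newform this is a question about a multiplicative function. Bounds were found by Rankin and by Elliott, Moreno and Shahidi \cite{EMS}, and conditional asymptotic formulas by Odoni \cite{Od}. The Sato-Tate conjecture has since been proved \cite{BLGHT}. For non-CM newforms with trivial character, Thorner's error term \cite{Th} and Wirsing's theorem \cite{Wi} give an unconditional asymptotic formula.

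The coefficients of a general cusp form, such as $\Delta^2$ or the cuspidal part of a theta series, are not multiplicative. If $\beta$ is an even integer, one can expand $|a(n)|^\beta$, at the price of needing L-functions attached to products of $\beta$ newforms. For other exponents, including $\beta=1$, there is no such expansion, and we know of no earlier asymptotic formula. For $\beta=0$ and $k\ge2$, Serre (\cite{Se}, Th\'eor\`eme 17) found the order of magnitude: it is $x/\sqrt{\log x}$ for combinations of CM forms and $x$ otherwise.

In this paper we solve the problem for every $f$ and every $\beta\ge0$. Theorem~\ref{thm:main} states that
$$S_f(x;\beta)\sim C_f(\beta)\,x(\log x)^{m_f(\beta)-1}\quad\textnormal{with }C_f(\beta)>0.$$
For $k\ge2$, the non-CM and the CM newforms occurring in $f$ contribute the exponents
\begin{equation}\label{eq:exponents}
m_{\ST}(\beta)=\frac{\Gamma(\beta+1)}{\Gamma(\frac\beta2+1)\Gamma(\frac\beta2+2)}
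\quad\textnormal{and}\quad
m_{\CM}(\beta)=\frac{\beta+2}{4}\,m_{\ST}(\beta),
\end{equation}
respectively, and $m_f(\beta)$ is the largest exponent present. Thus, when both kinds occur, the non-CM part governs the moments below $2$ and the lacunary CM part governs those above $2$.

We also determine the typical size of $a(n)$. For a non-CM newform, Luca, Radziwi\l\l\ and Shparlinski \cite{LRS} proved a central limit theorem for $\log|a(n)|$, assuming a rate of convergence in the Sato-Tate law. Theorem~\ref{thm:law} covers every non-lacunary $f$. It shows that, on the set where $a(n)\ne0$, the quantity
$$\frac{\log|a(n)|+\frac12\log\log n}{\sqrt{\log\log n}}$$
is asymptotically distributed as a mixture of maxima of correlated Gaussian variables. In level one this law has mean zero precisely when $f$ is an eigenform.

The proofs rest on one principle. We split $f$ according to the twist classes of its newforms. Each piece is essentially a multiplicative function times a periodic one. For almost all of the integers that contribute to a given moment, one piece is much larger than the others, which act only as a perturbation. It therefore suffices to compare the newforms two at a time, and no joint Sato-Tate law for three or more forms is needed. The same principle, with values of L-functions in place of coefficients, underlies the work of Bombieri and Hejhal \cite{BH} on zeros of linear combinations of Euler products.
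\medskip

Section~\ref{sec:mean} treats sums of multiplicative functions in the abstract. Section~\ref{sec:ST} supplies the information on Hecke eigenvalues at primes. The main theorems are stated and proved in Section~\ref{sec:appl}.

\section{Mean values and sums of multiplicative functions}\label{sec:mean}

Throughout, $p$ is a prime and $d(n)$ is the number of divisors of $n$. We write $u\mid M^\infty$ if every prime factor of $u$ divides $M$. Implied constants may depend on all fixed data, such as $f$ and $\beta$.

\subsection{Tame functions}

\begin{defi}
A multiplicative function $F:\NN\to[0,\infty)$ is \emph{tame of exponent} $m>0$ if
\begin{enumerate}[(i)]
\item $F(n)\le d(n)^B$ for some constant $B$;
\item the series $\sum_p (F(p)-m)/p$ converges;
\item for every Dirichlet character $\chi$, the quantity $\frac1x\sum_{p\le x}F(p)\chi(p)\log p$ has a limit.
\end{enumerate}
\end{defi}

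By (ii), the limit in (iii) equals $m$ for the trivial character, and the product
$$A(F):=\prod_p\Big(1-\frac1p\Big)^m\sum_{j\ge0}\frac{F(p^j)}{p^j}$$
converges to a positive number. The restriction of a tame function to the integers coprime to a given $M$ is tame of the same exponent. We shall use Shiu's bound \cite{Shiu}: every multiplicative $F\ge0$ with property (i) satisfies
\begin{equation}\label{eq:shiu}
\sum_{n\le x}F(n)\ll\frac{x}{\log 2x}\exp\Big(\sum_{p\le x}\frac{F(p)}p\Big)\qquad(x\ge1).
\end{equation}

The next lemma is a form of Wirsing's theorem \cite{Wi}. We include the argument for the version we need.

\begin{lem}\label{lem:wirsing}
Let $F$ be tame of exponent $m$. Let $\psi$ be multiplicative with $|\psi|\le1$, and assume that $\frac1x\sum_{p\le x}F(p)\psi(p)\log p$ tends to a limit $m_\psi$. Assume also that
$$\sum_p\frac{F(p)|1-\psi(p)|}p<\infty\quad\textnormal{or}\quad\sum_p\frac{F(p)(1-\Real\psi(p))}p=\infty.$$
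Then $\sum_{n\le x}F(n)\psi(n)=(c+o(1))\,x(\log x)^{m-1}$ for some $c\in\CC$. In the second case $c=0$. If $\psi=1$, then $c=A(F)/\Gamma(m)$.
\end{lem}

\begin{proof}
Put $D_\psi(s)=\sum_nF(n)\psi(n)n^{-s}$. By (ii), $(s-1)^mD_1(s)\to A(F)$ as $s\to1^+$. The Euler factor of $D_\psi(s)/D_1(s)$ at $p$ has modulus at most $1$ and equals
$$1-F(p)(1-\psi(p))p^{-s}+O(p^{-2}).$$
Hence $D_\psi(s)/D_1(s)$ tends to a limit $\varrho$, which is $0$ in the second case. We apply Karamata's Tauberian theorem to the non-negative sequences $F$, $F(1+\Real\psi)$ and $F(1+\Imag\psi)$, and obtain
\begin{equation}\label{eq:logmean}
\sum_{n\le x}\frac{F(n)\psi(n)}n=\Big(\frac{\varrho A(F)}{\Gamma(m+1)}+o(1)\Big)(\log x)^m.
\end{equation}

The identity $\log n=\sum_{p^j\|n}\log p^j$ gives
$$\sum_{n\le x}F(n)\psi(n)\log n=\sum_{w\le x}F(w)\psi(w)\sum_{p\le x/w}F(p)\psi(p)\log p+R,$$
where $R$ accounts for the higher prime powers and for the terms with $p\mid w$. By \eqref{eq:shiu},
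$$R\ll\sum_p\sum_{j\ge2}j^{B+1}\log p\sum_{w\le x/p^j}F(w)\ll x(\log x)^{\max(m-1,0)}=o(x(\log x)^m).$$
The inner sum over $p$ is always $O(x/w)$, and it is $(m_\psi+o(1))x/w$ as $x/w\to\infty$. For fixed $T$ we have $\sum_{x/T<w\le x}F(w)/w=o((\log x)^m)$, by \eqref{eq:logmean} with $\psi=1$. Therefore
$$\sum_{n\le x}F(n)\psi(n)\log n=\Big(\frac{m_\psi\varrho A(F)}{\Gamma(m+1)}+o(1)\Big)x(\log x)^m.$$
By \eqref{eq:shiu} and partial summation, replacing $\log n$ by $\log x$ costs $O(x(\log x)^{m-1})$.
\end{proof}

\begin{cor}\label{cor:classes}
Let $F$ be tame of exponent $m$ and supported on the integers coprime to $M$. For each $b\in(\ZZ/M\ZZ)^\times$ there is $c_b\ge0$ such that
$$\sum_{\substack{v\le x\\ v\equiv b\bmod M}}F(v)=(c_b+o(1))\,x(\log x)^{m-1}.$$
If $F(v_0)>0$ for some $v_0\equiv b\bmod M$, then $c_b>0$.
\end{cor}

\begin{proof}
A character $\chi$ modulo $M$ takes finitely many values, so $|1-\chi|\ll1-\Real\chi$. Thus Lemma~\ref{lem:wirsing} applies to $\psi=\chi$, and orthogonality gives the formula.

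Let $H\subseteq(\ZZ/M\ZZ)^\times$ be generated by the classes $b'$ for which $\sum_{p\equiv b'}F(p)/p$ diverges. Let $F'$ be the restriction of $F$ to the squarefree integers whose prime factors lie in $H$ and do not divide $v_0$. It is tame of exponent $m$. If $\chi$ is trivial on $H$, then $F'\chi=F'$. Otherwise the second case of Lemma~\ref{lem:wirsing} applies. Hence the constant attached to $F'$ and the class $1$ is $A(F')/(|H|\Gamma(m))>0$. The last assertion follows because $F(v_0v)\ge F(v_0)F'(v)$.
\end{proof}

\begin{cor}\label{cor:spread}
Let $F$ be tame of exponent $m$ with values in $\{0,1\}$, and let $h$ be a real additive function. Assume that, as $p$ runs through the primes with $F(p)=1$, the values $h(p)$ have a limiting distribution $\nu$ other than the Dirac measure at $0$. Then for every $T>0$
$$\#\{n\le x:F(n)=1,\ |h(n)|\le T\}=o(x(\log x)^{m-1}).$$
\end{cor}

\begin{proof}
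For $\psi=e^{ith}$ we have $m_\psi=m\int e^{ity}\,d\nu(y)$. This has real part less than $m$ for all $t$ outside a discrete subgroup of $\RR$. For these $t$, Lemma~\ref{lem:wirsing} gives $\sum_{n\le x}F(n)e^{ith(n)}=o(x(\log x)^{m-1})$. Majorise the indicator function of $[-T,T]$ by a Gaussian, write the latter as a Fourier integral, and use dominated convergence.
\end{proof}

\subsection{An application: separation yields additivity of moments}

We fix $M\in\NN$. Every $n$ factors uniquely as $uv$ with $u\mid M^\infty$ and $(v,M)=1$, and the letters $u$, $v$ will have this meaning.

\begin{defi}
Let $\lambda,\lambda'$ be multiplicative functions with $|\lambda(n)|,|\lambda'(n)|\le d(n)$.
\begin{itemize}
\item A function $a:\NN\to\CC$ is \emph{of type} $\lambda$ if $a(uv)=\phi_u(v)\lambda(v)$, where each $\phi_u$ is a function on $(\ZZ/M\ZZ)^\times$ and $\max|\phi_u|\ll d(u)$.
\item We call $\lambda$ and $\lambda'$ \emph{separated} if, for all large $x$,
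$$\sum_{p\le x}\frac{(|\lambda(p)|-|\lambda'(p)|)^2}p\gg\log\log x.$$
\end{itemize}
\end{defi}

Estimates for sums over $v\le x/u$ can be summed over $u$ by dominated convergence. Indeed, for fixed real $\alpha$ and $B$, and for $x\ge\max(2,u)$, we have
\begin{equation}\label{eq:sumu}
\Big(\log\frac{2x}u\Big)^\alpha\ll(\log x)^\alpha(\log2u)^{|\alpha|}
\quad\textnormal{and}\quad
\sum_{u\mid M^\infty}\frac{d(u)^B(\log2u)^{|\alpha|}}u<\infty.
\end{equation}

\begin{prop}\label{prop:additive}
Let $\beta>0$. For $1\le i\le r$, let $a_i$ be a non-zero function of type $\lambda_i$. Assume that $|\lambda_i|^\beta$ is tame of exponent $m_i$ and that the $\lambda_i$ are pairwise separated. Put $m=\max_im_i$.
\begin{enumerate}[(a)]
\item There are constants $C_i>0$ such that $\sum_{n\le x}|a_i(n)|^\beta\sim C_i\,x(\log x)^{m_i-1}$.
\item There is $\delta>0$ such that
$$\sum_{n\le x}\Big|\sum_{i=1}^ra_i(n)\Big|^\beta=\sum_{i=1}^r\sum_{n\le x}|a_i(n)|^\beta+O\big(x(\log x)^{m-1-\delta}\big).$$
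\end{enumerate}
\end{prop}

\begin{proof}
(a) Write $a_i(uv)=\phi_{i,u}(v)\lambda_i(v)$. Let $c_{i,b}$ be the constants of Corollary~\ref{cor:classes} for the restriction of $|\lambda_i|^\beta$ to the integers coprime to $M$. By \eqref{eq:shiu} and \eqref{eq:sumu}, the formula holds with
$$C_i=\sum_{u\mid M^\infty}\frac1u\sum_b|\phi_{i,u}(b)|^\beta c_{i,b}.$$
Since $a_i\ne0$, there are $u$ and $v_0$ with $\phi_{i,u}(v_0)\lambda_i(v_0)\ne0$. The corresponding term of $C_i$ is positive.

(b) Put $\gamma=\min(1,\beta/2)$. We claim that for all $z_1,\dots,z_r\in\CC$
\begin{equation}\label{eq:pointwise}
\Big|\,\Big|\sum_iz_i\Big|^\beta-\sum_i|z_i|^\beta\Big|\ll\sum_{i\ne j}|z_i|^{\beta-\gamma}|z_j|^\gamma.
\end{equation}
By homogeneity we may assume $1=|z_1|\ge|z_2|\ge\cdots$. Then $|\sum_iz_i|^\beta=1+O(|z_2|)$. This follows from the mean value theorem if $|z_2|\le1/(2r)$, and it is trivial otherwise. So the left side of \eqref{eq:pointwise} is $\ll|z_2|+|z_2|^\beta\ll|z_2|^\gamma$, as claimed.

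Fix $i\ne j$ and put $G=|\lambda_i|^{\beta-\gamma}|\lambda_j|^\gamma$. By the weighted inequality between the arithmetic and geometric means, the continuous function
$$\Phi(s,t)=\Big(1-\frac\gamma\beta\Big)s^\beta+\frac\gamma\beta\,t^\beta-s^{\beta-\gamma}t^\gamma$$
is non-negative on $[0,2]^2$ and vanishes only on the diagonal. By separation there is $\epsilon>0$ such that the primes $p\le x$ with $\big||\lambda_i(p)|-|\lambda_j(p)|\big|\ge\epsilon$ have reciprocal sum $\gg\log\log x$. At these primes $\Phi(|\lambda_i(p)|,|\lambda_j(p)|)$ is bounded away from zero. Hence, for some $\delta>0$,
$$\sum_{p\le x}\frac{G(p)}p\le(m-\delta)\log\log x+O(1).$$
Now \eqref{eq:shiu} and \eqref{eq:sumu} give $\sum_{n\le x}|a_i(n)|^{\beta-\gamma}|a_j(n)|^\gamma\ll x(\log x)^{m-1-\delta}$. We conclude by \eqref{eq:pointwise}.
\end{proof}

\subsection{Additive functions on almost periodic sets}

We call $\cN\subseteq\NN$ \emph{almost periodic} if, for every $\epsilon>0$, it differs from a finite union of residue classes by a set of upper density less than $\epsilon$. Such a set has a natural density. From now on we write $L=\log\log x$. The following variant of the Erd\H os-Kac theorem is proved by the method of \cite{Bi}.

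\begin{lem}\label{lem:EK}
Let $h=(h_1,\dots,h_s):\NN\to\RR^s$ satisfy $h(n)=\sum_{p\mid n}h(p)$. Assume that $|h(p)|\ll\log L$ for $p\le x$ and large $x$, and that
$$\sum_{p\le x}\frac{h(p)}p=\kappa L+o(\sqrt L),\qquad\sum_{p\le x}\frac{h_i(p)h_j(p)}p=(\Sigma_{ij}+o(1))L$$
for a vector $\kappa$ and a matrix $\Sigma$. Let $\cN$ be almost periodic of positive density, and choose $n$ uniformly in $\cN\cap[1,x]$. Then $(h(n)-\kappa L)/\sqrt L$ converges in law to the centred Gaussian vector with covariance matrix $\Sigma$.
\end{lem}

\begin{proof}
By approximation we may assume that $\cN$ is a residue class modulo some $\ell$. By the Cram\'er-Wold device we may assume $s=1$. Put $y=x^{L^{-1/4}}$. An integer $n\le x$ has at most $L^{1/4}$ prime factors above $y$, and $\sum_{y<p\le x}1/p\ll\log L$. So $h(n)-\kappa L$ differs by $o(\sqrt L)$ from
$$\sum_{p\le y,\ p\nmid\ell}h(p)\Big(\mathbf 1_{p\mid n}-\frac1p\Big).$$
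By the Chinese remainder theorem, the $j$-th moment of this sum changes by $O_j((y\log L)^j/x)=o(1)$ when the indicators are replaced by independent Bernoulli variables of means $1/p$. The new sum has variance $(\Sigma+o(1))L$. Its cumulant of order $j\ge3$ is $O_j(L(\log L)^j)=o(L^{j/2})$. Thus the normalised moments tend to the Gaussian ones.
\end{proof}

\section{Sato-Tate laws for one and two newforms}\label{sec:ST}

\subsection{Statements}

Let $g=\sum_n\lambda_g(n)n^{(k-1)/2}q^n$ be a normalised newform of weight $k\ge1$, with any level and character. The function $\lambda_g$ is multiplicative, and $|\lambda_g(n)|\le d(n)$ by the theorems of Deligne and of Deligne and Serre \cite{DS}. We reserve the terms CM and non-CM for $k\ge2$. Accordingly we let $\mu_g$ be one of the probability measures
$$\mu_{\ST}=\frac1\pi\sqrt{4-t^2}\,dt\quad\textnormal{(non-CM)},\qquad
\mu_{\CM}=\frac12\delta_0+\frac{dt}{\pi\sqrt{4-t^2}}\quad\textnormal{(CM)}$$
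on $[0,2]$, where $\delta_0$ is the Dirac measure. If $k=1$, we let $\mu_g$ be the distribution of the absolute value of the trace on the finite image of the Artin representation of $g$. We put
$$m_g(\beta)=\int t^\beta\,d\mu_g(t)>0\qquad(\beta\ge0).$$
For $k\ge2$ these are beta integrals, whose values are given in \eqref{eq:exponents}.

\begin{thm}\label{thm:one}
Let $g$ be a newform.
\begin{enumerate}[(a)]
\item There is $c>0$ such that, uniformly for all intervals $I\subseteq[0,2]$,
$$\#\{p\le x:|\lambda_g(p)|\in I\}=\mu_g(I)\pi(x)+O\big(\pi(x)(\log x)^{-c}\big).$$
\item For every interval $I$ and every Dirichlet character $\chi$, the quantity
$\pi(x)^{-1}\sum_{p\le x,\ |\lambda_g(p)|\in I}\chi(p)$ has a limit.
\end{enumerate}
\end{thm}

For trivial character, stronger forms of (a) are due to Thorner \cite{Th} in the non-CM case and to Arias-de-Reyna, Inam and Wiese (\cite{AIW}, Theorem 3.1.1) in the CM case. We give a proof because we need arbitrary characters.

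Two newforms are \emph{twist equivalent} if their unitary automorphic representations differ by the twist by a Dirichlet character.

\begin{thm}\label{thm:two}
Let $g$ and $g'$ be newforms of the same weight that are not twist equivalent.
\begin{enumerate}[(a)]
\item The functions $\lambda_g$ and $\lambda_{g'}$ are separated.
\item If both are non-CM, then the pairs $(|\lambda_g(p)|,|\lambda_{g'}(p)|)$ are equidistributed for $\mu_{\ST}\times\mu_{\ST}$.
\item Assume that both are non-CM, or that both have CM by the same field, or that both have weight one. Then $\log|\lambda_g(p)/\lambda_{g'}(p)|$ has a limiting distribution on the primes with $\lambda_g(p)\lambda_{g'}(p)\ne0$.
\end{enumerate}
\end{thm}

Part (b) is the joint Sato-Tate law of Harris \cite{Ha} and Wong \cite{Wo}, in the form we need. We claim no novelty for these two theorems. Before proving them we record a consequence.

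\begin{cor}\label{cor:tame}
\begin{enumerate}[(a)]
\item For every function $\Phi$ of bounded variation on $[0,2]$,
$$\sum_{p\le x}\frac{\Phi(|\lambda_g(p)|)}p=L\int\Phi\,d\mu_g+O\big(\sup|\Phi|+\operatorname{Var}\Phi\big),$$
with an implied constant depending only on $g$.
\item For $\beta\ge0$, the function $|\lambda_g|^\beta$ is tame of exponent $m_g(\beta)$.
\item For newforms $g_1,\dots,g_r$, the indicator function of $\{n:\lambda_{g_1}(n)\cdots\lambda_{g_r}(n)\ne0\}$ is tame.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from Theorem~\ref{thm:one} by partial summation. For (c), consider the primes with $\lambda_g(p)\ne0$. Apart from $O(\pi(x)(\log x)^{-c})$ exceptions up to $x$, they are all primes in the non-CM case, the split primes in the CM case, and the primes whose Frobenius has non-zero trace in weight one. An intersection of such sets is defined by a Frobenius condition which the identity satisfies. The claim follows from the Chebotarev theorem with error term (see \cite{Se}).
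\end{proof}

\subsection{The eigenvalues of one newform}

Suppose that $g$ is non-CM, with automorphic representation $\pi_g$ and central character $\omega$. By the theorem of Newton and Thorne \cite{NT}, for every $n\ge1$
$$\Pi_n(g):=\operatorname{Sym}^{2n}\pi_g\otimes\omega^{-n}$$
is a cuspidal automorphic representation of $\mathrm{GL}_{2n+1}$. It is self-dual and tempered. At a prime not dividing the level, write $|\lambda_g(p)|=2\cos\theta_p$ with $0\le\theta_p\le\pi/2$. The Satake parameters of $\Pi_n(g)$ are $e^{2ij\theta_p}$ for $|j|\le n$, and we denote their sum by $X_n(\theta_p)$. The functions $X_0=1,X_1,X_2,\dots$ are orthonormal for $\mu_{\ST}$, and their span is dense in the continuous functions on $[0,\pi/2]$.

Suppose instead that $g$ has CM by $K$ and comes from the unitary Hecke character $\psi$. Then $\xi_g(\mathfrak a):=\psi(\mathfrak a)/\psi(\overline{\mathfrak a})$ is a Hecke character of infinite order. With finitely many exceptions, $\lambda_g(p)=0$ if $p$ is inert, and
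\begin{equation}\label{eq:CM}
|\lambda_g(p)|=|1+\xi_g(\mathfrak p)|\quad\textnormal{if }(p)=\mathfrak p\overline{\mathfrak p}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
In weight one, both parts follow from the Chebotarev theorem with error term.

In the CM case we use Rajan's theorem (\cite{Raj}, Theorem 1; see also \cite{AIW}, Theorem 3.2.3). It says that the number of prime ideals of norm at most $x$ with $\xi_g(\mathfrak p)$ in a given arc is the expected one up to $O(xe^{-c\sqrt{\log x}})$, uniformly in the arc. Together with \eqref{eq:CM} this gives (a). Part (b) follows from Hecke's equidistribution theorem, because $\xi_g^j\cdot(\chi\circ\mathrm{Norm})$ is non-trivial for $j\ne0$.

Now let $g$ be non-CM. The L-functions of the $\Pi_n(g)\otimes\chi$ are holomorphic and non-zero on $\Real s\ge1$, which gives (b) in the usual way.

For (a), note that the logarithm of the analytic conductor of $\Pi_n(g)$ is $O(n\log2n)$. Indeed, the archimedean parameters are $O(n)$. The conductor exponents are also $O(n)$, because the ramification breaks of the local parameter of $\Pi_n(g)$ are bounded by those for $\pi_g$. We apply the zero-free region and the prime number theorem of \cite{IK}, Theorems 5.10 and 5.13, which are uniform in the degree and the conductor. For $1\le n\le(\log x)^{1/20}$ they give
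\begin{equation}\label{eq:PNT}
\frac1x\sum_{p\le x}X_n(\theta_p)\log p=-e_n(x)+O\big(e^{-(\log x)^{1/4}}\big).
\end{equation}
Here $e_n(x)=x^{b_n-1}/b_n$ if $L(s,\Pi_n(g))$ has an exceptional real zero $b_n\in(\frac12,1)$, and $e_n(x)=0$ otherwise.

We control $b_n$ by a positivity argument in the spirit of Hoffstein and Ramakrishnan \cite{HR}. We have
$$0\le(1+X_n)^2=2+2X_n+\sum_{j=1}^{2n}X_j.$$
Sum this with weight $\log p$ over $p\le x_n:=\exp(Cn^{20})$, where $C$ is a large constant. Since all $e_j$ are non-negative, \eqref{eq:PNT} yields $3e_n(x_n)\le2+\frac1{10}$. So $x_n^{b_n-1}\le\frac7{10}$, that is, $1-b_n\gg n^{-20}$.

For $n\le(\log x)^{1/40}$, the term $e_n(x)$ is therefore absorbed by the error term in \eqref{eq:PNT}. As $2\cos2n\theta=X_n(\theta)-X_{n-1}(\theta)$, the Erd\H os-Tur\'an inequality and partial summation give (a) with $c=1/40$.
\end{proof}

\subsection{Pairs of newforms}

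We use the following facts from Rankin-Selberg theory (\cite{JS}, \cite{Sha}). Let $\Pi,\Pi'$ be unitary cuspidal representations whose central characters have finite order. Then $L(s,\Pi\times\widetilde{\Pi'})$ is holomorphic and non-zero on $\Real s\ge1$, except for a simple pole at $s=1$ when $\Pi\cong\Pi'$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(a) The adjoint lift of $g$ is an isobaric automorphic representation of $\mathrm{GL}_3$ (\cite{GJ}), whose coefficient at an unramified prime is $|\lambda_g(p)|^2-1$. By \cite{Ram}, Theorem 4.1.2, newforms with isomorphic adjoint lifts are twist equivalent. So the formal difference of the two adjoint lifts is $\sum_jn_j\sigma_j$, with distinct cuspidal $\sigma_j$ and integers $n_j$ that are not all zero. Hence, as $s\to1^+$,
$$\sum_p\frac{(|\lambda_g(p)|^2-|\lambda_{g'}(p)|^2)^2}{p^s}=\Big(\sum_jn_j^2\Big)\log\frac1{s-1}+O(1).$$
The numerators are bounded. Taking $s=1+1/\log x$ thus shows that the corresponding sum over $p\le x$ with $s=1$ is at least $L+O(1)$. Since $|\lambda_g(p)|+|\lambda_{g'}(p)|\le4$, this proves (a).

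(b) By Theorem~\ref{thm:one} and the facts above, it is enough to show that $\Pi_n(g)\not\cong\Pi_n(g')$ for every $n\ge1$. Suppose that they are isomorphic. Put $\alpha=e^{2i\theta_p}$ and define $\alpha'$ likewise for $g'$. Then $\alpha'=\alpha^j$ and $\alpha=(\alpha')^{j'}$ with $|j|,|j'|\le n$. Either $jj'=1$, in which case $|\lambda_g(p)|=|\lambda_{g'}(p)|$, or $\alpha$ is a root of unity of order at most $n^2+1$. By Theorem~\ref{thm:one}, the latter happens only on a set of primes of density zero. This contradicts (a).

(c) The non-CM case follows from (b), and the case of weight one from the Chebotarev theorem. In the CM case we may choose the two Hecke characters with the same infinity type. Then $\xi_{g'}=\xi_g\eta$ with $\eta$ of finite order. By Hecke's theorem, the pairs $(\xi_g(\mathfrak p),\eta(\mathfrak p))$ are equidistributed in the product of the unit circle and the image of $\eta$. The claim follows from \eqref{eq:CM}.
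\end{proof}

\section{Application to arbitrary cusp forms}\label{sec:appl}

\subsection{Absolute moments}

Let $k\ge1$ and let $f=\sum_na(n)n^{(k-1)/2}q^n\in S_k(\Gamma_1(N))$ be non-zero. By newform theory, $f$ is a unique linear combination of forms $g(\ell z)$, where $g$ is a newform and $\ell\mid N$. We group the terms by the twist class of $g$ and obtain
$$f=f_1+\dots+f_r,\qquad f_i=\sum_na_i(n)n^{(k-1)/2}q^n\ne0.$$
We call the $f_i$ the \emph{components} of $f$. Choose a newform $g_i$ occurring in $f_i$, and put
$$\lambda_i=\lambda_{g_i},\qquad m_f(\beta)=\max_{1\le i\le r}m_{g_i}(\beta).$$

Let $M$ be a multiple of $N$ and of the conductors of all the twisting characters involved. If $g$ is the twist of $g_i$ by $\chi$, then the normalised coefficient of $g(\ell z)$ at $n=uv$ is
$$\ell^{-(k-1)/2}\lambda_g(u/\ell)\chi(v)\lambda_i(v)$$
when $\ell\mid u$, and zero otherwise. Hence $a_i$ is of type $\lambda_i$, say $a_i(uv)=\phi_{i,u}(v)\lambda_i(v)$.

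\begin{thm}\label{thm:main}
For every real $\beta\ge0$ there is a constant $C_f(\beta)>0$ such that
$$\sum_{n\le x}|a(n)|^\beta\sim C_f(\beta)\,x(\log x)^{m_f(\beta)-1}.$$
If $\beta>0$, then $C_f(\beta)$ is the sum of the $C_{f_i}(\beta)$ over those $i$ with $m_{g_i}(\beta)=m_f(\beta)$.
\end{thm}

\begin{proof}[Proof for $\beta>0$]
Corollary~\ref{cor:tame}(b) and Theorem~\ref{thm:two}(a) verify the hypotheses of Proposition~\ref{prop:additive}, which gives both assertions.
\end{proof}

The case $\beta=0$ is treated in Section~\ref{sec:zero}.

\begin{ex}\label{ex:levelone}
Let $N=1$ and $f=\sum_ic_ig_i$, where the $g_i$ are distinct normalised eigenforms. A non-trivial twist of a form of level one is ramified, so the $g_i$ are non-CM and pairwise not twist equivalent. For $\beta>0$ and $m=m_{\ST}(\beta)$, the theorem and Lemma~\ref{lem:wirsing} give
$$C_f(\beta)=\frac1{\Gamma(m)}\sum_i|c_i|^\beta\prod_p\Big(1-\frac1p\Big)^m\sum_{j\ge0}\frac{|\lambda_i(p^j)|^\beta}{p^j}.$$
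For $\beta=2$ the absence of cross terms expresses the orthogonality of the Hecke basis. We see that it persists for every positive exponent.
\end{ex}

\begin{cor}
Let $Q$ and $Q'$ be positive definite integral quadratic forms in $2k\ge4$ variables, in the same genus and with different theta series. Let $r_Q(n)$ and $r_{Q'}(n)$ be their representation numbers. Then, for some $C>0$,
$$\sum_{n\le x}|r_Q(n)-r_{Q'}(n)|\sim C\,x^{(k+1)/2}(\log x)^{m-1}.$$
Here $m=2/\pi$ if the difference of the theta series is a combination of CM forms, and $m=8/(3\pi)$ otherwise.
\end{cor}

\begin{proof}
By Siegel's theorem, the difference is a cusp form of weight $k$. Apply Theorem~\ref{thm:main} with $\beta=1$ and sum by parts.
\end{proof}

\subsection{The number of non-zero coefficients}\label{sec:zero}

For $\beta=0$ the moments are no longer additive, since several components can be non-zero at the same time. What remains true is that they rarely cancel.

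\begin{proof}[Proof of Theorem~\ref{thm:main} for $\beta=0$]
Put $m=m_f(0)$. For non-empty $I\subseteq\{1,\dots,r\}$, let $F_I$ be the indicator function of the integers $v$ coprime to $M$ with $\prod_{i\in I}\lambda_i(v)\ne0$. By Corollary~\ref{cor:tame}(c), it is tame of some exponent $m_I\le m$. Corollary~\ref{cor:classes} and \eqref{eq:sumu} give
$$\#\{n\le x:a_i(n)\ne0\textnormal{ for all }i\in I\}=(c_I+o(1))\,x(\log x)^{m_I-1}.$$
As in the proof of Proposition~\ref{prop:additive}(a), we have $c_{\{i\}}>0$ for each $i$. By inclusion-exclusion, the number of $n\le x$ for which some $a_i(n)$ is non-zero is $(C+o(1))x(\log x)^{m-1}$. Here $C>0$, because $C\ge c_{\{i\}}$ whenever $m_{\{i\}}=m$.

It remains to show that $a(n)=0$ for only $o(x(\log x)^{m-1})$ of these integers. Let $n=uv$ be one of them with $a(n)=0$. Then the two largest terms, say $a_i(n)$ and $a_j(n)$, are non-zero, and their absolute values differ by a factor of at most $r$. For fixed $u$, the functions $\phi_{i,u}$ and $\phi_{j,u}$ take finitely many values. Hence
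\begin{equation}\label{eq:tie}
F_{\{i,j\}}(v)=1\quad\textnormal{and}\quad\big|\log|\lambda_i(v)/\lambda_j(v)|\big|\le T_u
\end{equation}
for some constant $T_u$. By \eqref{eq:sumu}, it suffices to prove for each $u$ and each pair $i\ne j$ that \eqref{eq:tie} has $o(x(\log x)^{m-1})$ solutions $v\le x$.

If $m_{\{i,j\}}<m$, this follows from \eqref{eq:shiu}. Otherwise the sets of primes at which $\lambda_i$ and $\lambda_j$ vanish agree up to density zero. So we are in one of the three cases of Theorem~\ref{thm:two}(c). The limiting distribution there is not the Dirac measure at $0$, because $\lambda_i$ and $\lambda_j$ are separated. We conclude by Corollary~\ref{cor:spread}, applied to the additive function that equals $\log|\lambda_i/\lambda_j|$ on the prime powers where $F_{\{i,j\}}=1$ and vanishes on the others.
\end{proof}

In particular, both of Serre's orders of magnitude become asymptotic formulas.

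\subsection{The typical size of a coefficient}

We now assume that $k\ge2$ and that $f$ is not a combination of CM forms. By Theorem~\ref{thm:main}, this is exactly the case in which the non-zero coefficients have positive density. (In weight one, complex conjugation has trace zero, so $m_f(0)<1$.) We number the components so that $f_1,\dots,f_s$ are the non-CM ones.

Let $Z_0,Z_1,\dots$ be independent standard Gaussian variables, and put
$$\sigma^2=\frac14+\frac{\pi^2}{12},\qquad Y_j=\frac12Z_0+\sigma\max(Z_1,\dots,Z_j).$$

\begin{thm}\label{thm:law}
For $1\le j\le s$, the set of $n$ for which exactly $j$ of the numbers $a_1(n),\dots,a_s(n)$ are non-zero has a natural density $\rho_j$. The set $\{n:a(n)\ne0\}$ has density $\rho_1+\dots+\rho_s>0$. For every $t\in\RR$, the set
$$\Big\{n\ge3:\ a(n)\ne0\ \textnormal{ and }\ \log|a(n)|\le-\tfrac12\log\log n+t\sqrt{\log\log n}\Big\}$$
has natural density $\sum_{j=1}^s\rho_j\operatorname{Prob}(Y_j\le t)$.
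\end{thm}

\begin{proof}
We first remove the primes at which an eigenvalue is very small. Let $\cE$ consist of the primes dividing $M$, the primes below $17$, and the primes with $|\lambda_i(p)|<(\log\log p)^{-2}$ for some $i\le s$. By Theorem~\ref{thm:one}(a), $\cE$ has $O(\pi(x)/L^2)$ elements in $(x,2x]$. Thus
\begin{equation}\label{eq:thin}
\sum_{p\in\cE}\frac1p<\infty.
\end{equation}
For $i\le s$, put $h_i(p)=\log|\lambda_i(p)|$ if $p\notin\cE$ and $h_i(p)=0$ otherwise, and let $h_i(n)=\sum_{p\mid n}h_i(p)$.

Next we check the hypotheses of Lemma~\ref{lem:EK}. The Fourier series $\log(2\cos\theta)=\sum_{j\ge1}(-1)^{j-1}j^{-1}\cos2j\theta$ gives
$$\int\log t\,d\mu_{\ST}=-\frac12,\qquad\int(\log t)^2\,d\mu_{\ST}=\frac12+\frac{\pi^2}{12}.$$
Put $T_R(t)=\max(\log t,-R)$. If $p\le x$ and $p\notin\cE$, then $h_i(p)=T_{2\log L}(|\lambda_i(p)|)$, so $|h_i(p)|\ll\log L$. Corollary~\ref{cor:tame}(a) and \eqref{eq:thin} yield
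$$\sum_{p\le x}\frac{h_i(p)}p=-\frac L2+O(\log L),\qquad
\sum_{p\le x}\frac{h_i(p)^2}p=\Big(\frac12+\frac{\pi^2}{12}\Big)L+O((\log L)^2).$$
In the same way, for fixed $R$,
$$\limsup_{x\to\infty}\frac1L\sum_{p\le x}\frac{\big(h_i(p)-T_R(|\lambda_i(p)|)\big)^2}p\le\int\big(\log t-T_R(t)\big)^2\,d\mu_{\ST},$$
and the right side tends to $0$ as $R\to\infty$. For $i\ne j$, apply Theorem~\ref{thm:two}(b) to the continuous function $T_R(t)T_R(t')$, use the Cauchy-Schwarz inequality, and let $R\to\infty$. This gives
$$\sum_{p\le x}\frac{h_i(p)h_j(p)}p=\Big(\frac14+o(1)\Big)L.$$
By Lemma~\ref{lem:EK}, on every almost periodic set of positive density we have the convergence in law
\begin{equation}\label{eq:vector}
\Big(\frac{h_i(n)+L/2}{\sqrt L}\Big)_{i\le s}\longrightarrow\Big(\frac12Z_0+\sigma Z_i\Big)_{i\le s}.
\end{equation}

We now partition $\NN$. Write $n=wn'$, where $w=w(n)$ is the product of the prime powers $p^j\|n$ with $p\in\cE$ or $j\ge2$. Let $\cN(w,b)$ be the set of $n$ with a given value of $w$ and with $n'\equiv b\bmod M$. By \eqref{eq:thin}, the integers divisible by a prime $p>y$ in $\cE$, or by the square of any prime $p>y$, have upper density tending to $0$ as $y\to\infty$. It follows that every $\cN(w,b)$ is almost periodic. It also follows that finitely many of these sets cover $\NN$ up to arbitrarily small upper density. So we may work on one set $\cN(w,b)$ of positive density at a time.

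On this set we have $a_i(n)=c_i\lambda_i(n')$ for $i\le s$, where the constants $c_i$ depend only on $w$ and $b$. Moreover, $\lambda_i(n')\ne0$ and $\log|\lambda_i(n')|=h_i(n)-h_i(w)$. Thus the set $I=\{i\le s:a_i(n)\ne0\}$ is constant on $\cN(w,b)$, which proves that the densities $\rho_j$ exist.

The CM components vanish outside a set of density zero, by Theorem~\ref{thm:main} with $\beta=0$. If $I$ is empty, then $a(n)=0$ for almost all $n\in\cN(w,b)$. Suppose that $I$ is not empty. By \eqref{eq:vector}, each quotient $(h_i(n)-h_j(n))/\sqrt L$ with $i\ne j$ has a non-degenerate Gaussian limit. Hence, for almost all $n\in\cN(w,b)$, one of the numbers $|a_i(n)|$ with $i\in I$ exceeds twice the sum of the others. For these $n$ we have $a(n)\ne0$ and
$$\log|a(n)|=\max_{i\in I}h_i(n)+O(1).$$
By \eqref{eq:vector}, the law of $(\log|a(n)|+L/2)/\sqrt L$ on $\cN(w,b)$ tends to that of $Y_{|I|}$.

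Finally, $\log\log n=L+O(1)$ for $\sqrt x<n\le x$. Summing over $w$ and $b$ gives the stated densities. The sum of the $\rho_j$ equals $C_f(0)$, which is positive.
\end{proof}

\begin{cor}
A non-zero cusp form of level one is a Hecke eigenform if and only if the limit law in Theorem~\ref{thm:law} has mean zero.
\end{cor}

\begin{proof}
By Example~\ref{ex:levelone}, $s$ is the number of eigenforms occurring in $f$, and we may take $M=1$. All components are non-zero on $\cN(1,1)$, which has positive density by \eqref{eq:thin}. So $\rho_s>0$. The mean of $Y_j$ is zero for $j=1$ and positive for $j\ge2$.
\end{proof}

\begin{ex}
The form $\Delta^2$ is a multiple of the difference of the two normalised eigenforms of weight $24$. These are Galois conjugate, so their coefficients vanish simultaneously and $\rho_1=0$. On the set of non-zero coefficients of $\Delta^2$, the limit law is therefore that of $Y_2$. This is a skew-normal distribution with mean $\sigma/\sqrt\pi$.
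\end{ex}

\end{document}
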